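\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\def\B{\mathscr B}\def\K{\mathscr K}\def\F{\mathscr F}
\def\H{\mathcal H}\def\KK{\mathcal K}\def\J{\mathcal J}\def\A{\mathcal A}
\def\Y{\mathcal Y}\def\NN{\mathcal N}\def\hs{\mathfrak h}
\def\R{\mathbb R}\def\C{\mathbb C}\def\S{\mathbb S}
\def\sS{\mathsf s}\def\sC{\mathsf c}\def\sE{\mathsf e}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ry{\mathrm{Ry}}\def\tJ{\tilde J}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\flow}{sf}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

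\title{Levinson's theorem with infinitely many bound states:\\ from an index to the Ritz series of every atom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the topological Levinson theorem to attractive long-range potentials, which have infinitely many bound states. We then show that for atoms the scattering matrix also locates the bound states. For every neutral atom or positive ion, with a nucleus of finite or infinite mass, the electron--ion scattering matrix has a complete threshold expansion in each symmetry sector, and this expansion determines the $n$-th Rydberg levels up to $O(n^{-\infty})$. In particular, the Ritz expansion of the quantum defect holds to all orders and contains only even powers.
\end{abstract}

\section{Introduction}

Levinson's theorem recovers the number of bound states of a Schr\"odinger operator from its scattering matrix. Since the work of Kellendonk and Richard it has been understood as an index theorem for the wave operator, see \cite{Ric}. Alexander, Nguyen, Rennie and Richard \cite{ANRR} brought the two-dimensional case, with all its threshold obstructions, into this picture. Formulations by index pairings and by spectral flow are given in \cite{AR,ACLR}. In these works the potential decays quickly and the bound states are finite in number. An exactly solvable model with infinitely many is treated in \cite{IR}.

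Atoms lie outside this theory, since their eigenvalues accumulate at the ionization threshold. Spectroscopy describes these eigenvalues by the formula of Rydberg and Ritz,
\begin{equation}\label{ritz}
\text{threshold}-\frac{\Ry}{\nu_n^2},\qquad
n-\nu_n\sim\delta_0+\frac{\delta_2}{\nu_n^2}+\frac{\delta_4}{\nu_n^4}+\cdots,
\end{equation}
and relates the quantum defect $n-\nu_n$ to a phase shift \cite{Sea}. Hartree \cite{Har} derived \eqref{ritz} for one electron in a radial short-range perturbation of the Coulomb field, and Levinson's theorem for such a field is discussed in \cite{Ros}. An electron in a real atom is subject to exchange, polarization and recoil, so Hartree's argument does not apply to it. Formula \eqref{ritz} is nevertheless used to extract ionization energies at very high precision. Drake and Bondy \cite{DB} ask under which conditions it is exact, and with which constant $\Ry$, and they test it numerically for helium.

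This paper has two goals. The first is an index theorem for long-range potentials. The second is to prove \eqref{ritz} to all orders for the full Hamiltonian of any atom, and to read every coefficient from the scattering matrix.

Most of the mathematical literature approaches the threshold from above. For attractive slowly decaying potentials, the resolvent and the scattering matrix at low energy are studied in \cite{FS,DS}. Sussman \cite{Sus} obtains complete expansions of the one-body Coulomb-like resolvent at positive energies, and points out that the negative side is more difficult. Skibsted and Wang \cite{SW} analyse two-cluster thresholds of $N$-body operators. They prove decay of threshold eigenfunctions and, in the regular case, the existence of a limit of the scattering matrix. Below the threshold, the infinitude of the discrete spectrum is due to Zhislin \cite{Zhi}, and asymptotics of counting functions can be found in \cite[Sec.~11.6]{Ivr}. We know of no earlier proof of the complete expansion \eqref{ritz} for a system with more than one electron.

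We now describe the results. Let $H_0=-\Delta+V_0$ on $\R^d$, with $V_0$ attractive and of size $|x|^{-\sigma}$, $0<\sigma<2$. Let $H=H_0+V$ with $V=O(|x|^{-\rho})$ and $\rho>1+\sigma/2$. The wave operator, compressed to the continuous subspace of $H_0$, turns out to be
$$
1+\tfrac12\big(1-\tanh(\pi A_+)\big)\big(S(L)-1\big)+\text{compact},
$$
where $A_+$ generates the dilations of the energy variable $L$. This is the leading term of the formula in \cite{ANRR}, but now $S(0)$ need not be $1$. If $-1\notin\spec S(0)$, we deduce in Theorem \ref{thm:index} that
\begin{equation}\label{intro1}
\flow(S;-1)=-\ind\big(E_{\rm p}(H),E_{\rm p}(H_0)\big).
\end{equation}
The left side is the spectral flow of $S(\lambda)$, $0\le\lambda\le\infty$, through $-1$. The right side involves the relative index of the two bound state projections, both of infinite rank. For the Coulomb potential, Theorem \ref{thm:count} identifies the flow through $\e^{2\pi i\theta}$ with a difference of eigenvalue counts at the energies $-(n-\theta)^{-2}$.

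The main result is Theorem \ref{thm:main}. Consider a neutral atom or a positive ion, and fix the orbital angular momentum, the parity and the spin. The electron--ion scattering matrix at energy $k^2$ above the threshold is then a finite matrix. We prove that it has a complete expansion of the form
\begin{equation}\label{intro2}
S(k^2)\sim\mathsf T(k)\,\diag\big(\e^{2\pi i\mu_j(k^2)}\big)\,\mathsf T(-k)^{-1},
\end{equation}
with real power series $\mu_j$. Apart from finitely many, the eigenvalues below the threshold are given by
\begin{equation}\label{intro3}
\nu_{n,j}+\mu_j\big(-\nu_{n,j}^{-2}\big)=n+O(n^{-\infty}).
\end{equation}
The constant $\Ry$ is the one formed with the reduced mass of the electron and the \emph{ion}. No spectral assumption is made: the ground state of the ion may be degenerate, and the threshold may be an eigenvalue. In a single channel, \eqref{intro2} says that $\pi\mu(k^2)$ is the even part of the Taylor series of the phase shift.

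The obstacle to an expansion is that the multipole interactions decay only like powers of the distance $r$, whereas each energy derivative of the Coulomb resolvent costs a factor $r^{3/2}$. We remove these interactions by a formal series in the two variables $1/r$ and $E$. This series has no singularity at the outer turning point, and it serves on both sides of the threshold. Above the threshold it gives \eqref{intro2}, and below it gives quasimodes. The counting formula behind Levinson's theorem then shows that no eigenvalue is missed.

Sections \ref{sec:prelim} and \ref{sec:lev} contain the one-body theory. They use Pushnitski's relation between indices and the spectrum of the scattering matrix \cite{Pus01,Pus11}, and the treatment of wave operators in \cite{RT,ANRR}. Section \ref{sec:atom} is a Feshbach reduction, in the spirit of \cite{SW}. The formal series is built in Section \ref{sec:quasi}, and the main theorem is proved in Section \ref{sec:main}.

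\medskip\noindent
{\bf Notations:} In any number of variables, $\H^k_t:=\langle\cdot\rangle^{-t}\H^k$ is the weighted Sobolev space, $\H_t:=\H_t^0$, and $\H^k_\infty:=\bigcap_t\H^k_t$. Bounded and compact operators are denoted by $\B$ and $\K$. We write $\NN(H,E)$ for the number of eigenvalues of $H$ below $E$. A pair of orthogonal projections $(P,Q)$ is Fredholm if $Q:\Ran P\to\Ran Q$ is, and $\ind(P,Q)$ is then the index of this map \cite{ASS}. Spectral flow is counted anticlockwise. Finally, $E_n(\theta):=-(n-\theta)^{-2}$ for $\theta\in(0,1)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coulomb operator}

Let $\hs\subset L^2(\S^2;\C^q)$ be a closed subspace reducing the spherical Laplacian. We write $-\Delta_{\S^2}=\ell(\ell+1)$ and regard $\ell$ as an operator in $\hs$. Let $\H_{\rm C}$ be the space of functions $r^{-1}u(r)$ on $\R^3$ with $u\in L^2(\R_+;\hs)$. We call $u$ the radial function. The operator $h:=-\Delta-2/|x|$ acts on it as $-\partial_r^2+\ell(\ell+1)r^{-2}-2/r$. Its eigenvalues are the numbers $-n^{-2}$ with $n>\ell$.

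We use Seaton's real solutions $\sS_\ell(E,r)$ and $\sC_\ell(E,r)$ of $hu=Eu$, for $E>-(\ell+1)^{-2}$, and put $\sE^\pm_\ell:=\sC_\ell\pm i\sS_\ell$. The following properties are classical \cite[\S\S33.14, 33.16, 33.20, 33.21]{DLMF}.

\begin{itemize}
\item[(C1)] $\sS_\ell$ is regular at $r=0$, and $\sC_\ell\sS_\ell'-\sC_\ell'\sS_\ell=1/\pi$. The Cauchy data at $r=1$ are continuous in $E$. They have an asymptotic expansion in powers of $E$ at $0$, the same from both sides.
\item[(C2)] For $E=k^2>0$ one has $\sE_\ell^\pm=(\pi k)^{-1/2}\e^{\pm i\Theta_\ell}+o(1)$ as $r\to\infty$, and this may be differentiated in $r$. Here $\Theta_\ell=kr+k^{-1}\ln(2kr)-\ell\pi/2+\arg\Gamma(\ell+1-i/k)$. Hence
$$
\sE_0^\pm=(-1)^\ell\e^{\mp i\phi_\ell(k)}\sE_\ell^\pm+o(1),\qquad\phi_\ell(k):=\textstyle\sum_{j=1}^\ell\arctan(jk).
$$
\item[(C3)] For $E=0$ one has $\sE_\ell^+=i\sqrt r\,H^{(1)}_{2\ell+1}(\sqrt{8r})$. Hence all solutions are $O(r^{1/4})$, with derivative $O(r^{-1/4})$, and only the zero solution is $o(r^{1/4})$. Moreover $\sE_\ell^+=(-1)^\ell\sE_0^++O(r^{-1/4})$.
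\item[(C4)] For $E=-\nu^{-2}$ the solution $\sE_\ell^--\e^{-2\pi i\nu}\sE_\ell^+$ decays exponentially.
\end{itemize}

The radial kernel of $(h-E-i0)^{-1}$ is therefore
\begin{equation}\label{kernel}
\pi\,\sS_\ell(r_<)\,(\sC_\ell+\tau\sS_\ell)(r_>),\qquad
\tau=\begin{cases}i&\text{if }E>0,\\ \cot(\pi\theta)&\text{if }E=E_n(\theta).\end{cases}
\end{equation}
The continuous part of $h$ is diagonalised by $\F_0(\lambda)f:=\int_0^\infty\sS_\ell(\lambda,r)f(r)\,\d r$, where $f$ is identified with its radial function. We need a resolvent bound which also holds between the eigenvalues.

\begin{Lemma}\label{lem:bound}
Let $s>3/4$ and $\theta\in(0,1)$. In $\B(\H_s,\H_{-s})$ one has
$$
\|(h-\lambda-i0)^{-1}\|\le C(1+\lambda)^{-1/2}\quad(\lambda>0),\qquad\|(h-E_n(\theta))^{-1}\|\le C_\theta\quad(n\ge2).
$$
\end{Lemma}

\begin{proof}
We use a Morawetz identity after a Liouville transformation. Fix a value of $\ell$ and $f\in C_{\rm c}^\infty(\R_+)$; no constant will depend on them. For $\lambda\ge0$ put $p=(\lambda+2/r)^{1/2}$ and $y=\int_0^rp$, and denote $\partial_y$ by a dot. With $u=p^{-1/2}v$ and $f=p^{3/2}g$, the equation $(h-E)u=f$ becomes
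$$
-\ddot v+\mathcal Qv-v+(\lambda-E)p^{-2}v=g,\qquad
r\mathcal Q=\frac{\ell(\ell+1)}a+\frac1{a^2}-\frac5{4a^3},\quad a=2+\lambda r.
$$
Since $a\ge2$, the function $r\mathcal Q$ is positive and nonincreasing. Let $w=1-(1+r)^{3/2-2s}$. Then $w/r$ decreases, and so does $w\mathcal Q$. Suppose that $-\ddot v+\mathcal Qv-v=\tilde g$ with $v$ regular at $0$, and set $F=|\dot v|^2+(1-\mathcal Q)|v|^2$. Integrating the derivative of $wF$ gives
\begin{equation}\label{mor}
\int\dot w\,(|\dot v|^2+|v|^2)\,\d y\le F(\infty)+2\re\int w\,\overline{\tilde g}\,\dot v\,\d y.
\end{equation}
If the right side is at most $C\int|g|(|v|+|\dot v|)$, then $\int\dot w|v|^2\le C\int|g|^2/\dot w$, that is,
\begin{equation}\label{mor2}
\int pw'|u|^2\,\d r\le C\int(pw')^{-1}|f|^2\,\d r.
\end{equation}
Note that $pw'\ge c(1+\lambda)^{1/2}(1+r)^{-2s}$.

For $E=\lambda>0$ we have $\tilde g=g$ and $v\sim c\,\e^{iy}$. Integrating the derivative of $\im\bar v\dot v$ gives $F(\infty)=2|c|^2\le2\int|gv|$. The first bound follows.

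For $E=-\nu^{-2}$ with $\nu=n-\theta$, take $\lambda=0$ and $\omega=1/(4\nu)$. Then $y=\sqrt{8r}$ and the equation reads $(\mathcal L-1)v=g$, where
$$
\mathcal L=-\partial_y^2+\big((2\ell+1)^2-\tfrac14\big)y^{-2}+\omega^2y^2
$$
has the eigenvalues $j/\nu$, $j>\ell$. Consider first $v=Rg$ with $R=(\mathcal L-1-i\omega)^{-1}$. Pairing its equation with $v$ yields
$$
\omega\|v\|^2\le|\langle g,v\rangle|,\qquad\|\dot v\|^2+\|\omega yv\|^2\le\|v\|^2+|\langle g,v\rangle|.
$$
Now $F(\infty)=0$ and $\tilde g=g-\omega^2y^2v+i\omega v$. Since $\partial_y(wy^2)\le4y$, the last two terms contribute to \eqref{mor} at most $4\omega\|\omega yv\|\|v\|+2\omega\|v\|\|\dot v\|\le C|\langle g,v\rangle|$. So \eqref{mor2} holds for $Rg$. Finally, the distance from $1$ to $\spec\mathcal L$ is at least $4\omega\min(\theta,1-\theta)$. By the spectral theorem,
$$
|\langle g_1,((\mathcal L-1)^{-1}-R)g_2\rangle|\le C_\theta\,\omega\|Rg_1\|\|Rg_2\|\le C_\theta|\langle g_1,Rg_1\rangle\langle g_2,Rg_2\rangle|^{1/2}.
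$$
This proves the second bound.
\end{proof}

\begin{Corollary}\label{cor:weak}
Let $s>3/4$. The operator $(h-\lambda-i0)^{-1}\in\B(\H_s^{-1},\H^1_{-s})$ extends to a locally bounded, weakly continuous function of $\lambda\in[0,\infty)$. Its imaginary part is $\pi\F_0(\lambda)^*\F_0(\lambda)$, and $\F_0(\lambda)\in\B(\H_s^{-1},\hs)$ is strongly continuous on $[0,\infty)$. As $n\to\infty$,
$$
(h-E_n(\theta))^{-1}\to\re(h-i0)^{-1}+\pi\cot(\pi\theta)\F_0(0)^*\F_0(0)\quad\text{weakly}.
$$
\end{Corollary}

\begin{proof}
The operator $(h+2)^{-1}$ maps $\H_t^{-1}$ to $\H_t^1$. Two applications of the resolvent identity thus turn Lemma \ref{lem:bound} into bounds in $\B(\H_s^{-1},\H^1_{-s})$ for bounded energies. It then suffices to test on finite sums of partial waves with compact support, where \eqref{kernel} and (C1) apply.
\end{proof}

\subsection{Perturbed operator}\label{sec:pert}

Let $H_\perp\ge c>0$ be self-adjoint in a Hilbert space $\H_\perp$, possibly trivial. Fix $s>3/4$ and set
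$$
H_0:=h\oplus H_\perp,\qquad R_0(z):=(H_0-z)^{-1},\qquad\KK:=\H^1_{-s}\oplus D(H_\perp^{1/2}).
$$
Let $V\in\K(\KK,\KK^*)$ be symmetric and let $H:=H_0+V$ be the form sum. The polar decomposition gives $V=G^*UG$, with $G$ compact on $\KK$ and $U=U^*=U^{-1}$. Extend $\F_0(\lambda)$ by $0$ on the second summand, and put
$$
M(z):=U+GR_0(z)G^*,\qquad Y(\lambda):=\F_0(\lambda)G^*,
$$
$$
M_\theta(\lambda):=\re M(\lambda+i0)+\pi\cot(\pi\theta)Y(\lambda)^*Y(\lambda).
$$
Since $G$ is compact, the limits in Corollary \ref{cor:weak} become norm limits. Thus $M(\lambda+i0)$ and $Y(\lambda)$ are norm continuous on $[0,c)$, and $M(E_n(\theta))\to M_\theta(0)$ in norm.

On an interval of positive energies where $M(\lambda+i0)$ is invertible, the local wave operators $W_\pm(H,H_0)$ exist and are complete, and the scattering matrix is
\begin{equation}\label{S}
S(\lambda)=1-2\pi i\,Y(\lambda)M(\lambda+i0)^{-1}Y(\lambda)^*,
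\end{equation}
see \cite[Chap.~5]{Yaf}. We call the threshold \emph{regular} if $M(0+i0)$ is invertible. Equivalently, $1+R_0(0+i0)V$ is injective on $\KK$. In that case \eqref{S} is norm continuous down to $\lambda=0$.

Write $P_-(T)$ for the negative spectral projection of $T$, and set
$$
\Xi(\lambda,\theta):=\ind\big(P_-(U),P_-(M_\theta(\lambda))\big).
$$
This integer is locally constant where $M_\theta(\lambda)$ is invertible. We recall two facts from \cite[Secs.~2.4 and 3]{Pus11} and \cite[Lems.~5.1 and 5.3]{Pus01}.
\begin{itemize}
\item[(P1)] If $E<0$, $E\notin\spec H_0$ and $M(E)$ is invertible, then $E\notin\spec H$ and $\NN(H,E)-\NN(H_0,E)=\ind\big(P_-(U),P_-(M(E))\big)$.
\item[(P2)] If $M(\lambda+i0)$ is invertible, then $\dim\ker M_\theta(\lambda)=\dim\ker(S(\lambda)-\e^{2\pi i\theta})$. As $\theta$ increases, $\Xi(\lambda,\theta)$ drops at each point by this dimension.
\end{itemize}
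Statement (P2) depends only on formula \eqref{S}, so it also holds at $\lambda=0$.

\begin{Proposition}\label{prop:count}
Let the threshold be regular and let $\e^{2\pi i\theta}\notin\spec S(0)$. For all large $n$ one has $E_n(\theta)\notin\spec H$ and
$$
\NN\big(H,E_n(\theta)\big)-\NN\big(H_0,E_n(\theta)\big)=\Xi(0,\theta).
$$
\end{Proposition}

\begin{proof}
By (P2), $M_\theta(0)$ is invertible. Hence $M(E_n(\theta))$ is invertible for large $n$, and its negative projection converges in norm to that of $M_\theta(0)$. Now apply (P1).
\end{proof}

\section{Topological Levinson's theorem}\label{sec:lev}

In this section $H_0=-\Delta+V_0$ acts in $L^2(\R^d)$, $d\ge2$. We assume that $V_0$ is smooth and that, for some $\sigma\in(0,2)$ and $\varepsilon>0$,
$$
|\partial^\alpha V_0|\le C_\alpha\langle x\rangle^{-\sigma-|\alpha|},\qquad V_0\le-\varepsilon\langle x\rangle^{-\sigma},\qquad x\cdot\nabla V_0\le-(2-\varepsilon)V_0.
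$$
We also allow $V_0=-2/|x|$ with $d=3$ and $\sigma=1$. Let $H=H_0+V$, where $V$ is real and
$$
|V(x)|\le C\langle x\rangle^{-\rho},\qquad\rho>1+\sigma/2.
$$
Both operators have infinitely many negative eigenvalues.

Put $w=\langle x\rangle^{-\rho/2}$. The functions $w(H_0-z)^{-1}w$ and $w(H-z)^{-1}w$ extend norm continuously to the closed first quadrant. Near $0$ this is the theorem of Fournais and Skibsted \cite[Thm.~1.1]{FS}, and elsewhere it is the usual limiting absorption principle \cite{IS}. The first function tends to $0$ as $z=\lambda+i0\to\infty$, by \cite{Jen} or Lemma \ref{lem:bound}. In particular both spectra are purely absolutely continuous on $[0,\infty)$, and the wave operators $W_\pm=W_\pm(H,H_0)$ exist and are complete.

Take $G=|V|^{1/2}$ and $U=\pm1$ with $V=GUG$, and define $M(z)$ as before. Its inverse is $U-UG(H-z)^{-1}GU$. Hence $M(\lambda+i0)$ is continuous and invertible on $[0,\infty]$, with value $U$ at infinity.

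We use the following spectral representation. With $B(\lambda):=\big(\pi^{-1}\im wR_0(\lambda+i0)w\big)^{1/2}$, the rule $\varphi(H_0)wf\mapsto\varphi(\lambda)B(\lambda)f$ defines a partial isometry
$$
\F:L^2(\R^d)\to L^2\big(\R_+;L^2(\R^d)\big).
$$
Its initial projection is $P_0:=1-E_{\rm p}(H_0)$, and it carries $H_0$ to the operator $L$ of multiplication by $\lambda$. Put $Y(\lambda):=B(\lambda)w^{-1}G$. Then \eqref{S} is the scattering matrix, extended by $1$ on $\ker B(\lambda)$. It is norm continuous on $[0,\infty]$, and $S(\infty)=1$. Let $A_+$ generate the dilations $\varphi\mapsto\e^{t/2}\varphi(\e^t\cdot)$, and set $\vartheta(a):=\frac12(1-\tanh\pi a)$.

\begin{Lemma}\label{lem:wave}
One has $\F(W_--1)\F^*=\vartheta(A_+)\big(S(L)-1\big)+K$ with $K$ compact.
\end{Lemma}

\begin{proof}
For $f,g\in\Ran P_0$ of bounded energy, differentiation in $t$ gives
$$
\langle g,(W_--1)f\rangle=-i\int_{-\infty}^0\big\langle G\e^{-itH_0}g,\,UG\e^{-itH}W_-f\big\rangle\,\d t.
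$$
By stationary scattering theory \cite[Chap.~5]{Yaf}, the two vectors in the integrand are the Fourier transforms of $Y(\lambda)^*(\F g)(\lambda)$ and $M(\lambda+i0)^{-1}Y(\lambda)^*(\F f)(\lambda)$. The time integral produces the kernel $-(\lambda'-\lambda-i0)^{-1}$ on $\R_+^2$. The Mellin transform identifies it with $-2\pi i\,\vartheta(A_+)$. Thus
$$
\F(W_--1)\F^*=-2\pi i\,Y(L)\,\vartheta(A_+)\,M(L+i0)^{-1}Y(L)^*.
$$
Since $Y\in C([0,\infty];\K)$, its commutator with $\vartheta(A_+)$ is compact, as in \cite[Lem.~2.7]{RT}.
\end{proof}

\begin{Theorem}\label{thm:index}
The pair $\big(E_{\rm p}(H),E_{\rm p}(H_0)\big)$ is Fredholm if and only if $-1\notin\spec S(0)$. In that case \eqref{intro1} holds.
\end{Theorem}

\begin{proof}
Consider the unital $C^*$-algebra generated by the products $a(A_+)b(L)$, with $a\in C([-\infty,\infty])$ and $b\in C([0,\infty];\K)$. Its quotient by the compact operators is obtained by restricting symbols to the boundary of the square $[-\infty,\infty]\times[0,\infty]$. An element is Fredholm exactly when this restriction is invertible, and its index is then the winding number \cite[Sec.~4]{Ric}.

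By Lemma \ref{lem:wave}, $W:=1+\F(W_--1)\F^*$ belongs to this algebra. Its boundary symbol runs along the straight segment from $1$ to $S(0)$, and then along $S(\lambda)$ back to $1$. As $S(0)$ is unitary, the segment is invertible exactly when $-1\notin\spec S(0)$. In that case polar decomposition deforms the segment into a unitary path whose spectrum avoids $-1$. So the index of $W$ is $\flow(S;-1)$.

On the other hand, $W$ is equivalent to the direct sum of an identity and of $P_0W_-$ acting in $\Ran P_0$. The operator $W_-$ maps $\Ran P_0$ unitarily onto the range of $P:=1-E_{\rm p}(H)$. Hence $W$ is Fredholm exactly when $(P,P_0)$ is, and its index is $\ind(P,P_0)=-\ind\big(E_{\rm p}(H),E_{\rm p}(H_0)\big)$.
\end{proof}

For $H_0=-\Delta$, the analogous identity for spectral projections at a positive energy is in \cite{Pus11}. In the Coulomb case we can replace the index by an actual count, and $-1$ by other points of the circle.

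\begin{Theorem}\label{thm:count}
Let $H_0=-\Delta-2/|x|$ in $L^2(\R^3)$ and $\rho>3/2$. If $\theta\in(0,1)$ and $\e^{2\pi i\theta}\notin\spec S(0)$, then for all large $n$
$$
\NN\big(H,-(n-\theta)^{-2}\big)=\sum_{j=1}^{n-1}j^2-\flow\big(S;\e^{2\pi i\theta}\big).
$$
\end{Theorem}

\begin{proof}
Section \ref{sec:pert} applies with $3/4<s<\rho/2$, and the threshold is regular. The two choices of $Y$ have the same $Y^*Y$, so they give the same function $\Xi$.

Divide $[0,\infty]$ into finitely many intervals, on each of which $\spec S(\lambda)$ avoids some point $\e^{2\pi i\theta_k}\ne1$. On such an interval $\Xi(\lambda,\theta_k)$ is constant. By (P2), replacing $\theta_k$ by $\theta_{k+1}$ at a junction changes $\Xi$ by the signed number of eigenvalues of $S$ between the two points. Summing these changes is the definition of spectral flow. Hence $\flow(S;\e^{2\pi i\theta})=\Xi(\infty,\theta)-\Xi(0,\theta)=-\Xi(0,\theta)$, and Proposition \ref{prop:count} concludes the proof.
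\end{proof}

\section{Reduction of the atomic Hamiltonian}\label{sec:atom}

Let $N\ge2$ and $Z>N-1$, and let $\kappa\ge0$ be the ratio of the electron mass to the nuclear mass. With $X=(x_1,\dots,x_N)$ the positions of the electrons relative to the nucleus, the Hamiltonian is
$$
H_N=\sum_{i=1}^N\Big(p_i^2-\frac{2Z}{|x_i|}\Big)+\kappa\Big(\sum_{i=1}^Np_i\Big)^2+\sum_{i<j}\frac2{|x_i-x_j|}
\quad\text{in }\ \H=\textstyle\bigwedge^NL^2(\R^3;\C^2).
$$
Put $\mathcal E_N:=\inf\spec H_N$. By the HVZ theorem, the essential spectrum starts at $\mathcal E_{N-1}$. By Zhislin's theorem, $\mathcal E_{N-1}$ is a discrete eigenvalue of $H_{N-1}$. (For every $\kappa$, this also follows from Theorem \ref{thm:main} by induction on $N$.) Let $\mathcal G$ be the eigenspace. The Combes--Thomas argument shows that $\mathcal G\subset\H^2_\infty$ and that the reduced resolvent maps $\H_\infty$ into $\H^2_\infty$, see \cite[Sec.~XIII.11]{RS}.

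We use the Jacobi coordinates
$$
x'=(x_1,\dots,x_{N-1}),\qquad x=x_N-\eta\sum_{i<N}x_i,\qquad\eta:=\frac\kappa{1+(N-1)\kappa}<1.
$$
The kinetic energy is that of the ion plus $-(1+\eta)\Delta_x$. Define
\begin{equation}\label{Ry}
\Ry:=(Z-N+1)^2/(1+\eta).
\end{equation}
After a change of the unit of length,
$$
H:=\frac{H_N-\mathcal E_{N-1}}{\Ry}=H_{\rm ion}+h+I,\qquad I=\sum_{j=1}^Nq_j\Big(\frac1{|x-y_j|}-\frac1{|x|}\Big).
$$
Here the $q_j$ are real, and the $y_j$ are linear combinations of $x_1,\dots,x_{N-1}$. Moreover $H_{\rm ion}\ge\gamma(1-P)$ for some $\gamma>0$, where $P$ projects onto $\mathcal G=\ker H_{\rm ion}$.

The group $O(3)\times SU(2)$ acts on positions and spins and commutes with $H$. From now on all spaces are restricted to one of its isotypic components, which we call the \emph{sector}. Let $\hs$ be the corresponding part of $L^2(\S^2;\mathcal G\otimes\C^2)$. Its dimension $m$ is finite, because $\mathcal G$ contains only finitely many angular momenta. We fix $s\in(3/4,1)$.

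The space $\H_{\rm C}$ built on $\hs$ consists of functions of $(x',x)$. With $\A$ the antisymmetrising projection, put $J:=\sqrt N\A:\H_{\rm C}\to\H$. Both $J$ and $J^*=\sqrt NP$ are bounded on $\H^k_t$ for $0\le k\le2$ and all $t$. The scattering matrix $S(\lambda)\in\B(\hs)$ is defined, in the representation $\F_0$, by the strong limits of $\e^{itH}J\e^{-ith}$ on the continuous subspace of $h$. It is the usual electron--ion scattering matrix with the Coulomb phases removed. We only use it for small $\lambda>0$.

Call an operator \emph{negligible} if it and its adjoint map $\H_{-t}$ boundedly into $\H_t^2$ for every $t$.

\begin{Lemma}\label{lem:exch}
{\rm(a)} Let $\Phi$ be antisymmetric in the first $N-1$ electrons. Suppose that, for some $t$, one has $\langle x'\rangle^T\Phi\in\H_t^2$ for all $T$. Then $J^*\sqrt N\A\Phi-P\Phi\in\H^2_\infty$.

{\rm(b)} The operator $K:=1-J^*J$ is negligible.
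\end{Lemma}

\begin{proof}
The difference in (a) is $-\sum_{i<N}P\pi_i\Phi$, where $\pi_i$ exchanges the electrons $i$ and $N$. The claim follows from $\langle X\rangle\le C\langle x'\rangle\langle(\pi_iX)'\rangle$.

For (b) it suffices to consider $i=N-1$. Write $x''=(x_1,\dots,x_{N-2})$, and let $\tilde x$ be the image of $x$ under the exchange. Since $\eta<1$, the map $(x_{N-1},x_N)\mapsto(x,\tilde x)$ is an affine bijection for fixed $x''$. The kernel of $K$ in the variables $(x,\tilde x)$ is thus a finite sum of terms
$$
c\int\overline{\varphi_1(x'',x_{N-1})}\,\varphi_2(x'',x_N)\,\d x'',
$$
where $\varphi_1,\varphi_2\in\H^2_\infty$ are spin components of ground states. By the Minkowski and Cauchy--Schwarz inequalities, this kernel belongs to $\H^2_\infty(\R^6)$.
\end{proof}

The space $\ker J$ of states forbidden by the Pauli principle is therefore finite-dimensional and contained in $\H^2_\infty$. We add a copy of it to $\H$, on which $H$ and all weights act as $1$. This changes neither the negative spectrum nor $S$. Let $J_1$ be the sum of $J$ and the projection onto this copy, and set
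$$
\tJ:=J_1(J_1^*J_1)^{-1/2},\qquad Q:=1-\tJ\tJ^*,\qquad D:=H\tJ-\tJ h.
$$
Then $\tJ$ is an isometry and $\Ran Q$ is the kernel of $J^*$ in the original space. The operator $K_1:=1-J_1^*J_1$ is negligible, and $(1-K_1)^{-1/2}=1+\frac12K_1+K_1g(K_1)K_1$ with $g(K_1)$ bounded. Hence $\tJ-J$ is negligible.

We have $HJ-Jh=\sqrt N\A I$ and
$$
|I|\le C\langle x'\rangle^2\langle x\rangle^{-2}\Big(1+|x|^{-1}+\sum_j|x-y_j|^{-1}\Big).
$$
Hardy's inequality now gives
\begin{equation}\label{D}
D,\ D^*\in\B(\H^1_t,\H_{t+2})\quad\text{for all }t\in\R.
\end{equation}

\begin{Lemma}\label{lem:block}
There is a bounded function $\chi_0$ of compact support such that, for antisymmetric $\Psi\in\H^1$,
\begin{equation}\label{coerc}
\langle\Psi,H\Psi\rangle\ge\tfrac\gamma2\|\Psi\|^2-C\|J^*\Psi\|^2-C\|\chi_0\Psi\|^2.
\end{equation}
The unitary map $\Psi\mapsto(\tJ^*\Psi,Q\Psi)$ transforms $H$ into an operator $H_0+V$ as in Section \ref{sec:pert}, with the same scattering matrix.
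\end{Lemma}

\begin{proof}
Take a partition $\sum_{i=0}^N\chi_i^2=1$, covariant under permutations, with $|\nabla\chi_i|\le C/R$. We require that $\chi_0$ has compact support and that $|x_i|\ge R$ on the support of $\chi_i$ for $i\ge1$. Dropping the positive terms which involve the last electron, we get
$$
\langle\chi_N\Psi,H\chi_N\Psi\rangle\ge(\gamma-C/R)\|\chi_N\Psi\|^2-\gamma\|P\chi_N\Psi\|^2.
$$
Since $|\chi_N(x',x)-\chi_N(0,x)|\le C|x'|/R$, we also have $\|P\chi_N\Psi\|\le\|J^*\Psi\|+CR^{-1}\|\Psi\|$. For large $R$, the IMS localization formula gives \eqref{coerc}.

In the decomposition $\H_{\rm C}\oplus\Ran Q$,
$$
H=\begin{pmatrix}h+\tJ^*D&D^*Q\\QD&QHQ\end{pmatrix}.
$$
By \eqref{D} the off-diagonal part is infinitesimally $H$-bounded. So $QHQ$ is self-adjoint on $Q\H^2$, with form domain $Q\H^1$. By \eqref{coerc}, its essential spectrum lies in $[\gamma/2,\infty)$. Thus $H_\perp:=\max(QHQ,\gamma/4)$ differs from it by an operator of finite rank.

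The embedding $\H_{2-s}\subset\H_s^{-1}$ is compact because $s<1$. Hence \eqref{D} shows that $V:=H-h\oplus H_\perp$ belongs to $\K(\KK,\KK^*)$. The wave operators are unchanged, since $\tJ-J$ is compact.
\end{proof}

We suppress this unitary map from the notation. Then $\KK\subset\H^1_{-s}$ and $\H_s\subset\KK^*$. The next lemma is a bootstrap of Agmon type; compare the Rellich theorem in \cite{SW}.

\begin{Lemma}\label{lem:decay}
Let $\Psi\in\H^1_{-s}$ and $H\Psi\in\H_\infty$. If the radial function of $\tJ^*\Psi$ is $o(r^{1/4})$, then $\Psi\in\H^2_\infty$.
\end{Lemma}

\begin{proof}
Suppose that $\Psi\in\H_t$ for some $t\ge-s$. By elliptic regularity, $\Psi\in\H^2_t$. We show that $\Psi\in\H_{t+1/3}$.

By \eqref{D}, $f:=h\tJ^*\Psi=\tJ^*H\Psi-D^*\Psi$ belongs to $\H_{t+2}$. At $E=0$, consider
\begin{equation}\label{volt}
\pi\int_r^\infty\big(\sS_\ell(r)\sC_\ell(r')-\sC_\ell(r)\sS_\ell(r')\big)f(r')\,\d r'.
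\end{equation}
This function solves $hu=f$. By (C3) and the Cauchy--Schwarz inequality it is $O(r^{-1-t})$. It differs from the radial function of $\tJ^*\Psi$ by a homogeneous solution which is $o(r^{1/4})$, so the two coincide. Hence $\tJ^*\Psi$ and $J^*\Psi$ belong to $\H_{t+1/3}$.

Let $g=\langle\delta X\rangle^{t+1/3}\langle\epsilon X\rangle^{-1/3}$ with $0<\epsilon\le\delta\le1$. Then $|\nabla g|\le C\delta g$ and $|g(0,x)/g(x',x)-1|\le C\delta\langle x'\rangle^C$. It follows that
\begin{gather*}
\langle g\Psi,Hg\Psi\rangle\le\re\langle g\Psi,gH\Psi\rangle+C\delta^2\|g\Psi\|^2,\\
\|J^*g\Psi\|\le C_\delta\|J^*\Psi\|_{\H_{t+1/3}}+C\delta\|g\Psi\|.
\end{gather*}
For a small fixed $\delta$, inequality \eqref{coerc} now bounds $\|g\Psi\|$ uniformly in $\epsilon$. Let $\epsilon\to0$.
\end{proof}

We shall use the following consequence of \eqref{kernel}. For $f\in\H_s$, the radial function of $(h-\lambda-i0)^{-1}f$ equals
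\begin{equation}\label{outgoing}
\pi\sE_\ell^+\F_0(\lambda)f+\begin{cases}o(1)&\text{if }\lambda>0,\\o(r^{1/4})&\text{if }\lambda=0.\end{cases}
\end{equation}
Indeed, the remainder is the integral \eqref{volt} at energy $\lambda$. Write $R_+:=R_0(0+i0)$.

\begin{Proposition}\label{prop:reg}
There is an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $\ker H\cap\H^2_\infty$ such that $H':=H+\Pi$ has a regular threshold. The operators $H$ and $H'$ have the same negative eigenvalues and the same scattering matrix.
\end{Proposition}

\begin{proof}
The space $\mathcal Z:=\ker(1+R_+V)$ has finite dimension. Let $\Psi\in\mathcal Z$ and $f=-V\Psi$. Then $H\Psi=0$, and $\langle f,R_+f\rangle=-\langle V\Psi,\Psi\rangle$ is real. Thus $\F_0(0)f=0$. The first component of $f$ is $-D^*\Psi\in\H_s$, so \eqref{outgoing} and Lemma \ref{lem:decay} give $\Psi\in\H^2_\infty$. Let $\Pi$ be the projection onto $\mathcal Z$.

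If $\Psi\in\ker(1+R_+(V+\Pi))$, the same argument gives $H\Psi=-\Pi\Psi$ and $\Psi\in\H^2_\infty$. Since $\Pi H=0$, we get $\Pi\Psi=0$. Then $\Psi\in\mathcal Z$, and so $\Psi=0$. The last assertion holds because $H$ and $H'$ differ only on $\ker H$.
\end{proof}

We put $V':=V+\Pi$.

\section{Approximate eigenfunctions}\label{sec:quasi}

Write $x=r\omega$ and $\xi=1/r$. Let $\Y$ be the Fr\'echet space of smooth functions of $\omega\in\S^2$ with values in $\H^2_\infty(\text{ion})\otimes\C^2$, restricted to the sector. Then $P\Y=\hs$.

The multipole expansion reads $I\sim\sum_{j\ge2}I_j\xi^j$, where $I_j$ is a polynomial in $x'$ and $\omega$. Let $\|\cdot\|_T$ be the norm of $L^2(\langle x'\rangle^{2T}\d x'\,\d\omega)$. For $r\ge1$, and uniformly for $\varphi$ in bounded subsets of $\Y$,
\begin{equation}\label{multi}
\Big\|\Big(I-\sum_{j=2}^MI_j\xi^j\Big)\varphi\Big\|_T\le C_{M,T}\,\xi^{M+1}.
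\end{equation}
To see this, treat each term of $I$ by Taylor's formula where $|y_j|\le r/2$. Elsewhere use Hardy's inequality in $y_j$ and the rapid decay of $\varphi$.

Let $u$ be any scalar solution of
\begin{equation}\label{ode}
-u''=qu,\qquad q:=E+2/r.
\end{equation}
We look for solutions of $(H-E)\Psi=0$ of the form $r^{-1}(au+bu')$, as in the method of comparison equations \cite{Olv}. With $W:=I-\xi^2\Delta_{\S^2}$, a direct computation gives
$$
(H-E)\,r^{-1}(au+bu')=r^{-1}(\mathsf Au+\mathsf Bu'),
$$
where
\begin{equation}\label{AB}
\begin{split}
\mathsf A&=H_{\rm ion}a+Wa-a''-2\xi^2\mathcal Tb,\qquad\mathcal T:=(E+2\xi)\partial_\xi+1,\\
\mathsf B&=H_{\rm ion}b+Wb-b''-2a'.
\end{split}
\end{equation}
Primes stand for $\partial_r=-\xi^2\partial_\xi$.

\begin{Lemma}\label{lem:outer}
There are smooth functions $a,b$ of $(\xi,E)\in[0,\infty)\times[-1,1]$, with values in the linear maps from $\hs$ to $\Y$, which vanish for $\xi\ge1$ and have the following properties. The map $a(0,E)$ is the inclusion. The functions $(1-P)a$ and $(1-P)b$ are divisible by $\xi^2$. For all $j,M,T$,
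\begin{equation}\label{flat}
\|\partial_E^j\mathsf A\|_T+\|\partial_E^j\mathsf B\|_T\le C\,\xi^2(\xi+|E|)^M.
\end{equation}
\end{Lemma}

\begin{proof}
We first solve $\mathsf A=\mathsf B=0$ in formal power series in $(\xi,E)$, with $I$ replaced by its expansion. Let a subscript denote the homogeneous part of that total degree. The operations $W$, $\partial_r^2$ and $\xi^2\mathcal T$ raise the degree by at least two, and $\partial_r$ raises it by one. All four produce multiples of $\xi^2$.

Suppose that the terms of degree less than $j$ are known. The equations $(1-P)\mathsf A_j=(1-P)\mathsf B_j=0$ determine $(1-P)a_j$ and $(1-P)b_j$ through the reduced resolvent of $H_{\rm ion}$. Both are multiples of $\xi^2$. Next, $P\mathsf B_{j+1}=0$ reads
$$
2\xi^2\partial_\xi Pa_j=-P(Wb-b'')_{j+1}.
$$
The right side is known and is a multiple of $\xi^2$. This determines $Pa_j$, if we take $a_0$ to be the inclusion and $Pa_j|_{\xi=0}=0$ for $j\ge1$. Finally, $P\mathsf A_{j+2}=0$ reads
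$$
2\xi^2\mathcal TPb_j=P(Wa-a'')_{j+2},
$$
and again the right side is known and is a multiple of $\xi^2$. Now
$$
\mathcal T(\xi^iE^{j-i})=(2i+1)\xi^iE^{j-i}+i\,\xi^{i-1}E^{j-i+1},\qquad0\le i\le j.
$$
So $\mathcal T$ is triangular and invertible in each degree, and $Pb_j$ is determined. The remaining equations $P\mathsf A_0=P\mathsf A_1=P\mathsf B_0=0$ hold trivially.

Borel's lemma, applied to $Pb$, $\xi^{-1}(Pa-1)$, $\xi^{-2}(1-P)a$ and $\xi^{-2}(1-P)b$, gives smooth functions with these Taylor series. We cut them off in $\xi$. If $I$ is replaced in \eqref{AB} by its expansion up to order $M'$, then $\xi^{-2}\mathsf A$ and $\xi^{-2}\mathsf B$ are smooth and vanish to order $M'-1$ at $(0,0)$. The rest of $I$ is controlled by \eqref{multi}. Taking $M'$ large proves \eqref{flat}.
\end{proof}

For $\alpha\in\hs$ and a solution $u$ of \eqref{ode}, define
$$
\J_E[\alpha,u]:=\sqrt N\A\,r^{-1}(u\,a\alpha+u'\,b\alpha).
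$$
Suppose that $u$ and $u'$ are polynomially bounded. By Lemma \ref{lem:exch}, the radial function of $\tJ^*\J_E[\alpha,u]$ is then
\begin{equation}\label{radial}
u\,Pa\alpha+u'\,Pb\alpha+o(1)\qquad(r\to\infty).
\end{equation}
From now on $\sE^\pm:=\sE_0^\pm(E,\cdot)$.

\begin{Lemma}\label{lem:F}
There are maps $F^\pm(E)\in\B(\hs,\H_s)$ with asymptotic expansions $\sum_jE^jF_j^\pm$ as $E\to0$ from either side. The coefficients map $\hs$ into $\H_\infty$, and $F_0^\pm\alpha=H'\J_0[\alpha,\sE^\pm]$. For bounded $\alpha$, the following statements hold.
\begin{itemize}
\item[\rm(a)] For $E>0$, one has $(H'-E)\J_E[\alpha,\sE^\pm]=F^\pm(E)\alpha+O(E^\infty)$ in $\H_s$.
\item[\rm(b)] For $E=-\nu^{-2}$ and $u=\sE^--\e^{-2\pi i\nu}\sE^+$, one has in $\H$
$$
(H'-E)\J_E[\alpha,u]=F^-(E)\alpha-\e^{-2\pi i\nu}F^+(E)\alpha+O(|E|^\infty)\|u\|_{\H^1(1,\infty)}.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
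We have
$$
(H'-E)\J_E[\alpha,u]=\sqrt N\A\,r^{-1}(u\,\mathsf A\alpha+u'\,\mathsf B\alpha)+\Pi\sqrt N\A\,r^{-1}(u\,a\alpha+u'\,b\alpha).
$$
Define $F^\pm(E)\alpha$ by taking $u=\sE^\pm$ and restricting both brackets to $r\le r_E:=|E|^{-1/2}$.

On $[1,r_E]$, write \eqref{ode} as a Volterra equation based at $r=1$, with the term $Eu$ as the source. By (C3), its kernel and the $r$-derivative of its kernel are $O((rr')^{1/4})$. Each iteration therefore gains a factor $O(|E|r^{3/2})$, which is $O(|E|^{1/4})$. Together with (C1), this expands $\sE^\pm$ and its derivative in powers of $E$. The coefficients are polynomially bounded in $r$, and the remainder after $M$ terms is $O(|E|^Mr^{C_M})$.

On the same interval $|E|\le\xi$. By \eqref{flat}, the functions $\mathsf A$, $\mathsf B$ and their $E$-derivatives decay there faster than any power of $r$, uniformly in $E$. The elements of $\Ran\Pi$ also decay rapidly. Taylor's formula in $E$ now gives the expansions of $F^\pm$. Removing the restriction $r\le r_E$ from a coefficient costs $O(|E|^\infty)$.

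For $r\ge r_E$, estimate \eqref{flat} gives $\|\mathsf A\|_T+\|\mathsf B\|_T=r^{-2}O(|E|^\infty)$. The elements of $\Ran\Pi$ are $O(|E|^\infty)$ on this region in every weighted norm. This proves (b). For $E>0$ the function $|u'|^2+q|u|^2$ decreases in $r$, so $|u|+|u'|\le CE^{-1/2}$ for $u=\sE^\pm$. Since $r^{s-2}\in L^2(1,\infty)$, we obtain (a).
\end{proof}

\begin{Lemma}\label{lem:inner}
There are smooth functions $\Sigma(E)\in\B(\hs)$ and $\Omega(E)\in\B(\hs,\H_s^2)$ such that
\begin{equation}\label{inner}
F^-(E)-F^+(E)\Sigma(E)+(H'-E)\Omega(E)=O(|E|^\infty)\quad\text{in }\B(\hs,\H_s).
\end{equation}
\end{Lemma}

\begin{proof}
We claim that $(\beta,\Phi)\mapsto F_0^+\beta+H'\Phi$ maps $\hs\oplus\H^2_\infty$ onto $\H_\infty$. Given $f\in\H_\infty$, Proposition \ref{prop:reg} allows us to put $\Psi=(1+R_+V')^{-1}R_+f$. Then $H'\Psi=f$ and $\Psi=R_+(f-V'\Psi)$. The first component of $f-V'\Psi$ lies in $\H_s$. By \eqref{outgoing} and (C3), the radial function of $\tJ^*\Psi$ is $\sE^+\beta+o(r^{1/4})$ for some $\beta\in\hs$.

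Let $\Phi:=\Psi-\J_0[\beta,\sE^+]$. Then $\Phi\in\H^1_{-s}$ and $H'\Phi=f-F_0^+\beta\in\H_\infty$. By \eqref{radial}, the radial function of $\tJ^*\Phi$ is $o(r^{1/4})$. Lemma \ref{lem:decay} gives $\Phi\in\H^2_\infty$, which proves the claim.

The coefficient of $E^j$ in \eqref{inner} is $-F_0^+\Sigma_j+H'\Omega_j$ plus terms which involve only earlier coefficients and take values in $\H_\infty$. The claim lets us solve these equations one after another. Borel's lemma completes the proof.
\end{proof}

\section{Levinson's theorem to all orders}\label{sec:main}

We first use \eqref{inner} above the threshold. Put $\mathsf b(E):=b(0,E)\in\B(\hs)$ and
$$
\mathsf D(k):=(-1)^\ell\e^{-i\phi_\ell(k)}\big(1+ik\,\mathsf b(k^2)\big).
$$
This function is smooth and invertible near $k=0$.

\begin{Proposition}\label{prop:S}
As $k\searrow0$, one has $S(k^2)=\mathsf D(k)\,\Sigma(k^2)\,\mathsf D(-k)^{-1}+O(k^\infty)$.
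\end{Proposition}

\begin{proof}
Let $E=k^2$, $\alpha\in\hs$, and
$$
\Psi:=\J_E[\alpha,\sE^-]-\J_E[\Sigma(E)\alpha,\sE^+]+\Omega(E)\alpha.
$$
We have $\Psi\in\KK$, because $QJ=0$ and because $(1-P)a$ and $(1-P)b$ are $O(r^{-2})$. By Lemmas \ref{lem:F} and \ref{lem:inner}, $g:=(H'-E)\Psi$ is $O(k^\infty)$ in $\H_s$. By \eqref{radial} and (C2), and since $\phi_\ell$ is odd, the radial function of $\tJ^*\Psi$ is
\begin{equation}\label{as1}
\sE_\ell^-\,\mathsf D(-k)\alpha-\sE_\ell^+\,\mathsf D(k)\Sigma(E)\alpha+o(1).
\end{equation}

Put $f:=g-V'\Psi=(H_0-E)\Psi$ and $R_0:=R_0(E+i0)$. The function $\Psi-R_0f$ solves the homogeneous equation and is regular at the origin. So it equals $\F_0(E)^*\tau$ for some $\tau\in\hs$, and
$$
f=(1+V'R_0)^{-1}\big(g-V'\F_0(E)^*\tau\big).
$$
The inverse is bounded on $\KK^*$ uniformly for small $E$, because the threshold is regular. By \eqref{S},
$$
2\pi i\,\F_0(E)f=(S(E)-1)\tau+O(k^\infty).
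$$
By \eqref{outgoing}, the radial function of $\tJ^*\Psi$ is also $\sS_\ell\tau+\pi\sE_\ell^+\F_0(E)f+o(1)$. Now $2i\sS_\ell=\sE^+_\ell-\sE^-_\ell$. Comparison with \eqref{as1} gives $\tau=-2i\,\mathsf D(-k)\alpha$, and then $\mathsf D(k)\Sigma(E)\alpha=S(E)\mathsf D(-k)\alpha+O(k^\infty)$.
\end{proof}

\begin{Corollary}\label{cor:diag}
There are smooth real functions $\mu_j$ and smooth $\hs$-valued functions $\alpha_j$, $1\le j\le m$, such that the $\alpha_j(0)$ are orthonormal and
$$
\Sigma(E)\alpha_j(E)=\e^{2\pi i\mu_j(E)}\alpha_j(E)+O(|E|^\infty).
$$
\end{Corollary}

\begin{proof}
Since $S$ is unitary, $\Sigma(k^2)^*\mathsf D(k)^*\mathsf D(k)\Sigma(k^2)$ and $\mathsf D(-k)^*\mathsf D(-k)$ have the same Taylor series. The even part of $\mathsf D(\pm k)^*\mathsf D(\pm k)$ is $\mathsf N(k^2)$, where $\mathsf N(E):=1+E\,\mathsf b(E)^*\mathsf b(E)$. Taking even parts gives $\Sigma^*\mathsf N\Sigma=\mathsf N$ as formal series in $E$. Thus $\mathsf N^{1/2}\Sigma\mathsf N^{-1/2}$ is a formal unitary series, and $\mathsf N(0)=1$. Apply Lemma \ref{lem:rellich} and Borel's lemma.
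\end{proof}

We can now use \eqref{inner} below the threshold and prove the main result.

\begin{Theorem}\label{thm:main}
Let $N\ge2$, $Z>N-1$ and $\kappa\ge0$, and fix a sector, with $m=\dim\hs$. There are smooth real functions $\mu_1,\dots,\mu_m$ and a smooth family of invertible maps $\mathsf T(k):\C^m\to\hs$, defined near $0$, with the following properties.
\begin{itemize}
\item[\rm(i)] The scattering matrix at the energy $\mathcal E_{N-1}+\Ry\,k^2$ satisfies
$$
S(k^2)=\mathsf T(k)\,\diag\big(\e^{2\pi i\mu_j(k^2)}\big)\,\mathsf T(-k)^{-1}+O(k^\infty)\qquad(k\searrow0).
$$
This relation determines the Taylor series of the $\mu_j$, up to their order and up to additive integers.
\item[\rm(ii)] Apart from finitely many, the eigenvalues of $H_N$ below $\mathcal E_{N-1}$ in the sector can be listed, with multiplicity, as
$$
\mathcal E_{N-1}-\frac{\Ry}{\nu_{n,j}^2},\qquad n\ge n_0,\quad1\le j\le m,
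$$
where $\Ry$ is given by \eqref{Ry} and $\ \nu_{n,j}+\mu_j\big(-\nu_{n,j}^{-2}\big)=n+O(n^{-\infty})$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\mathsf T(k)$ have the columns $\mathsf D(k)\alpha_j(k^2)$. The formula in (i) follows from Proposition \ref{prop:S} and Corollary \ref{cor:diag}.

For uniqueness, let $\mathbf S(k)$ be the asymptotic series of $S(k^2)$ and let $\zeta(k^2)$ be any even formal series. Consider the formal solutions of $\mathbf S(k)v(-k)=\zeta(k^2)v(k)$. With $v=\mathsf T\beta$, the equation becomes $\e^{2\pi i\mu_j(k^2)}\beta_j(-k)=\zeta(k^2)\beta_j(k)$. Taking even parts shows that a solution with $\beta_j(0)\ne0$ exists exactly when $\zeta=\e^{2\pi i\mu_j}$ as series. So the multiplicity of $\zeta$ among these series is the dimension of the space of values $v(0)$, which depends only on $\mathbf S$.

We turn to (ii). By (i), the eigenvalues of $S(0)$ are the numbers $\e^{2\pi i\mu_j(0)}$. Choose $\theta\in(0,1)$ with $\e^{2\pi i\theta}$ different from all of them, and normalise $\mu_j(0)\in(\theta-1,\theta)$. For large $n$, the interval $\Delta_n:=\big(E_n(\theta),E_{n+1}(\theta)\big)$ contains a single eigenvalue of $H_0$, namely $-n^{-2}$, and its multiplicity is $m$. By Propositions \ref{prop:count} and \ref{prop:reg}, the operator $H'$ has exactly $m$ eigenvalues in $\Delta_n$ and none at its endpoints. It remains to locate them.

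For large $n$, let $\nu=\tilde\nu_{n,j}$ be the solution near $n-\mu_j(0)$ of $\nu+\mu_j(-\nu^{-2})=n$. Put $E=-\nu^{-2}$. This energy lies in $\Delta_n$, at distance at least $cn^{-3}$ from the endpoints. Since $\e^{2\pi i\mu_j(E)}=\e^{-2\pi i\nu}$, the function $u:=\sE^--\e^{2\pi i\mu_j(E)}\sE^+$ decays exponentially by (C4). Hence
$$
\Psi_{n,j}:=\J_E[\alpha_j(E),u]+\Omega(E)\alpha_j(E)
$$
belongs to $\H^2$. Below, the norms of $u$ and $u'$ are those of $L^2(1,\infty)$. Lemma \ref{lem:F}(b), Lemma \ref{lem:inner} and Corollary \ref{cor:diag} give
\begin{equation}\label{quasi}
\|(H'-E)\Psi_{n,j}\|=O(n^{-\infty})\,(1+\|u\|+\|u'\|).
\end{equation}

As $n\to\infty$, the function $u$ converges in $C^1$ on bounded intervals to a nonzero solution at zero energy. That solution is not square integrable. Thus $\|u\|\to\infty$, and $\hat u:=1_{r>1}u/\|u\|$ tends to $0$ locally uniformly. Integration by parts in \eqref{ode} gives
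$$
\|u'\|^2\le\int_1^\infty2r^{-1}|u|^2\,\d r+O(1)=o(\|u\|^2).
$$
Since $a$ is the inclusion up to $O(r^{-1})$ and $b$ is bounded, it follows that
$$
\Psi_{n,j}/\|u\|=J\big(r^{-1}\hat u\,\alpha_j(0)\big)+o(1)\quad\text{in }\H.
$$
The operator $J^*J-1$ is compact, $\hat u$ tends weakly to $0$, and the $\alpha_j(0)$ are orthonormal. The Gram matrix of these $m$ normalised vectors therefore tends to the identity.

By \eqref{quasi} and Lemma \ref{lem:match}, there are $m$ eigenvalues of $H'$, counted with multiplicity, which match the numbers $-\tilde\nu_{n,j}^{-2}$ up to $O(n^{-\infty})$. They lie in $\Delta_n$, so they are all the eigenvalues in $\Delta_n$. Writing them as $-\nu_{n,j}^{-2}$, we get $\nu_{n,j}=\tilde\nu_{n,j}+O(n^{-\infty})$. Only finitely many eigenvalues lie below $E_{n_0}(\theta)$, and the proof is complete.
\end{proof}

Expanding $\mu_j$ at $0$ gives the Ritz series \eqref{ritz} to all orders, with even powers of $1/\nu_{n,j}$ only.

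\begin{Remark}
Suppose that $\hs$ is irreducible, as happens for two electrons whenever $m>0$. Then $S(k^2)=\e^{2i\delta(k)}$ is scalar, and (i) gives $2\pi\mu(k^2)=\delta(k)+\delta(-k)$ as formal series, for suitable determinations. The odd part of $\delta$ does not affect the Ritz series. It comes from $\mathsf D$, and hence from the long-range interaction alone. For example, the recursion of Lemma \ref{lem:outer} shows that a scalar tail $-cr^{-4}$ contributes $-ck^5/15$ to it at leading order.
\end{Remark}

\begin{Remark}
The expansions in Theorem \ref{thm:main} are asymptotic. We claim neither convergence nor uniformity with respect to the sector. For atoms the integer parts of the $\mu_j$ remain a matter of labelling, whereas in the one-body case the absolute eigenvalue count is fixed by Theorem \ref{thm:count}.
\end{Remark}

\section*{Appendix}

We record two elementary facts. The first is the formal version of Rellich's perturbation theorem.

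\begin{Lemma}\label{lem:rellich}
Let $\mathsf U(E)$ be a formal power series of $m\times m$ matrices in a real variable, with $\mathsf U^*\mathsf U=1$. Then $\mathsf U$ is conjugate, by a formal unitary series, to $\diag(\e^{2\pi i\mu_j(E)})$ with real formal series $\mu_j$.
\end{Lemma}

\begin{proof}
Apply a Cayley transform based at a point of the circle outside $\spec\mathsf U(0)$. It then suffices to diagonalise a Hermitian series $B(E)$, and we use induction on $m$. If all coefficients are scalar there is nothing to prove. Otherwise, subtract the initial scalar terms and divide by a power of $E$, so that $B(0)$ is not scalar.

The formal Riesz projection $P(E)$ for one eigenvalue of $B(0)$ is Hermitian and commutes with $B(E)$. With $P_0:=P(0)$, the formal unitary series
$$
\big(PP_0+(1-P)(1-P_0)\big)\big(1-(P-P_0)^2\big)^{-1/2}
$$
conjugates $P_0$ into $P$. It splits $B$ into two Hermitian series of smaller size.
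\end{proof}

\begin{Lemma}\label{lem:match}
Let $H$ be self-adjoint. Let $\Psi_1,\dots,\Psi_m\in D(H)$ have Gram matrix at least $\frac12$ and satisfy $\|(H-E_j)\Psi_j\|\le\epsilon$. Suppose that the spectrum of $H$ is discrete in the intervals $I_j:=[E_j-2\sqrt m\,\epsilon,E_j+2\sqrt m\,\epsilon]$. Then $H$ has $m$ eigenvalues $\lambda_j\in I_j$, counted with multiplicity.
\end{Lemma}

\begin{proof}
Let $\Lambda\subset\{1,\dots,m\}$, and let $P_\Lambda$ be the spectral projection for $\bigcup_{j\in\Lambda}I_j$. For $j\in\Lambda$ one has $\|(1-P_\Lambda)\Psi_j\|\le1/(2\sqrt m)$. Hence $P_\Lambda$ is injective on the span of these vectors, and its rank is at least $\#\Lambda$. Hall's marriage theorem gives the matching.
\end{proof}

\end{document}
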